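# How many line bundles generate the derived category of a toric scheme?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hüttemann generated the derived category of a complete regular toric scheme by one line bundle for each cone of the fan. We show that $2n^2(4.32)^n$ line bundles suffice for every regular fan in $\mathbb Z^n$, over every commutative ring, however many cones the fan has. Exponential growth is necessary: some smooth complete toric $n$-folds need exponentially many line bundles. For simplicial fans of fixed dimension, we prove a bound logarithmic in the number of cones. In each dimension at least 18, this bound is optimal up to a double-logarithmic factor.

## 1. Introduction

Let $\Sigma$ be a finite fan in $N=\mathbb Z^n$, with $n\ge1$, and let $M$ be the dual lattice. Let $X=X_\Sigma$ be the toric scheme over a commutative ring $A$. A ray $\rho\in\Sigma(1)$ has primitive generator $v_\rho$ and divisor $D_\rho$. We identify a simplicial cone with its set of rays, and write $\mathcal O(h)=\mathcal O(\sum h_\rho D_\rho)$.

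Let $D(X)$ be the unbounded derived category of quasi-coherent sheaves. Tensor products and pullbacks are derived. A set $S$ of line bundles *generates* if $R\mathrm{Hom}(L,F)=0$ for all $L\in S$ implies $F=0$. Equivalently, the thick subcategory generated by $S$ consists of all perfect complexes [Ne, BV]. Let $g(X)$ be the least size of a generating set of line bundles.

### Previous results

For regular $\Sigma$, Hüttemann [Hü, Theorem 4.6.1 and Corollary 4.6.2] describes $D(X)$ as the colocalisation of a category of diagrams at a finite generating set $\{\mathcal O(k):k\in R_\Sigma\}$. For complete fans, $R_\Sigma$ has one element for each cone. Over a field, the following results are also known.

* If $X$ is quasi-projective, then $g(X)\le n+1$ (Orlov [Or, Theorem 4]).
* If $X$ is smooth, the Bondal–Thomsen collection generates (Hanlon–Hicks–Lazarev [HHL], Favero–Huang [FH]). For complete $X$ this collection spans $K_0(X)$, so it has at least as many members as $\Sigma$ has maximal cones.
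* Ito and Olander [IO] characterise the finitely generated subgroups of $\operatorname{Pic}X$ that generate. Ito, Zeng and Zeng [IZZ] construct smooth complete toric fourfolds that are not generated by the powers of any one line bundle. So Orlov's construction does not extend to all regular fans.

To my knowledge, no bound on $g(X)$ in terms of $n$ alone was known for general regular fans. I also know of no earlier smooth complete toric variety shown to need more than $n+1$ line bundles.

### New results

For regular $\Sigma$, a cone $\sigma$ and a subset $I\subseteq N/2N=\mathbb F_2^n$, put
$$\bar\sigma=\{v_\rho\bmod 2:\rho\in\sigma\},\qquad L_I=\mathcal O\Big(\sum_{v_\rho\bmod2\,\in\, I}D_\rho\Big).$$

**Theorem A.** *Let $A$ be any commutative ring.*

1. *If $\Sigma$ is regular, the line bundles $L_{\bar\sigma}$, $\sigma\in\Sigma$, generate. Thus one line bundle for each class of cones modulo 2 suffices.*
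2. *There is a family $\mathcal F_n$ of subsets of $\mathbb F_2^n$, depending only on $n$, with*
$$|\mathcal F_n|\le 2n^2(4.32)^n,$$
*such that the $L_I$, $I\in\mathcal F_n$, generate for every regular fan in $\mathbb Z^n$.*
3. *If $\Sigma$ is simplicial with $f$ maximal cones, then $g(X)\le1.6\,(4.32)^n(1+\ln f)$.*

*Hüttemann's Theorem 4.6.1 holds verbatim with $R_\Sigma$ replaced by the $0/1$ vectors defining the line bundles in (1) or (2).*

**Theorem B.** *There is an absolute constant $\gamma>1$ with the following property. For every sufficiently large $n$, some complete regular fan in $\mathbb Z^n$ has $g(X_\Sigma)\ge\gamma^n$ over every nonzero ring.*

Consequently, the maximum of $g(X)$ over smooth complete toric $n$-folds is $2^{\Theta(n)}$.

**Theorem C.** *Fix $n\ge18$. There are complete simplicial fans in $\mathbb Z^n$, with numbers of maximal cones $f\to\infty$, such that over every nonzero ring*
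$$g(X_\Sigma)\ge\Big(\frac1{3n}-o(1)\Big)\frac{\ln f}{\ln\ln f}.$$

So a bound in terms of $n$ alone fails for simplicial fans. We do not determine the best base of the exponential; our $\gamma$ is very close to 1. For quasi-projective varieties, Orlov's bound remains the smaller one.

## 2. The upper bounds

A family $\mathcal P$ of subsets of a set $V$ *separates* a $c$-element subset $\{x_1,\dots,x_c\}$ if there are pairwise disjoint sets $P_1\ni x_1,\dots,P_c\ni x_c$ such that all $2^c$ unions of the $P_i$, including the empty union, belong to $\mathcal P$. The family then also separates every smaller subset.

Let $\Sigma$ be simplicial. Choose $d\ge1$ such that, whenever $\rho\in\sigma$, some $m_{\sigma,\rho}\in M$ takes the value $d$ on $v_\rho$ and vanishes on the other rays of $\sigma$. If $\Sigma$ is regular, take $d=1$. For $P\subseteq\Sigma(1)$, put $E_P=d\sum_{\rho\in P}D_\rho$. Over any ring, this is the effective Cartier divisor with equation $\prod_{\rho\in P\cap\sigma}\chi^{m_{\sigma,\rho}}$ on the affine chart $U_\sigma$.

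**Proposition 1.** *If a family $\mathcal P$ of subsets of $\Sigma(1)$ separates every cone, then the $\mathcal O(E_P)$, $P\in\mathcal P$, generate.*

As in [Hü, Proposition 3.3.5], we induct over torus orbits. The new point is that one Koszul complex handles many orbits at once, because it splits after the smaller orbits have been removed.

*Proof.* Let $C_P=[\mathcal O(-E_P)\to\mathcal O]$, in degrees $-1,0$. For a set $\tau$ of rays, put
$$K_\tau=\bigotimes_{\rho\in\tau}C_{\{\rho\}}.$$
This complex is acyclic on $U_\sigma$ unless $\tau\subseteq\sigma$. In particular, $K_\tau=0$ if $\tau$ is not a cone.

Suppose $R\Gamma(X,F(-E_P))=0$ for all $P\in\mathcal P$. We prove by descending induction on $c$ that $F\otimes K_\tau=0$ whenever $|\tau|=c$. This holds for $c>n$, and for $c=0$ it says that $F=0$. Assume it for $c+1$.

Write $j_\tau:U_\tau\to X$ for the inclusion, which is affine. Let $\mathcal T$ be the full triangulated subcategory of objects $H$ for which
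$$H\longrightarrow\bigoplus_{\tau\in\Sigma,\ |\tau|=c}j_{\tau*}j_\tau^*H$$
is an isomorphism.

We claim that $H=F\otimes K_\tau\otimes L$ lies in $\mathcal T$ for every set $\tau$ of $c$ rays and every line bundle $L$. We may assume that $\tau$ is a cone. For $\rho\notin\tau$, induction gives $H\otimes C_{\{\rho\}}=0$, so local equations of $dD_\rho$ act invertibly on $H$. The complement of these divisors is $U_\tau$. Hence $H\to j_{\tau*}j_\tau^*H$ is an isomorphism. Also, $H$ vanishes on $U_{\tau'}$ for every other cone $\tau'$ with $c$ rays. This proves the claim.

Now let $\sigma=\{\rho_1,\dots,\rho_c\}$ be a cone, separated by $P_1,\dots,P_c$. Put
$$G=F\otimes C_{P_1}\otimes\dots\otimes C_{P_c}.$$
The terms of $\bigotimes_i C_{P_i}$ are sums of line bundles $\mathcal O(-E_P)$ with $P\in\mathcal P$. Therefore $R\Gamma(X,G)=0$.

For $\rho\notin P$, the octahedral axiom gives a triangle
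$$C_{\{\rho\}}(-E_P)\longrightarrow C_{P\cup\{\rho\}}\longrightarrow C_P\longrightarrow .$$
So $G$ is an iterated extension of objects $F\otimes K_\tau\otimes L$, where $\tau$ consists of one ray from each $P_i$. The $P_i$ are disjoint, so $|\tau|=c$. By the claim, $G\in\mathcal T$.

Thus $R\Gamma(U_\sigma,G)$ is a direct summand of $R\Gamma(X,G)=0$. Since $U_\sigma$ is affine, $G|_{U_\sigma}=0$. But $P_i\cap\sigma=\{\rho_i\}$, so $G|_{U_\sigma}\cong(F\otimes K_\sigma)|_{U_\sigma}$. We saw that $F\otimes K_\sigma$ is the pushforward of this restriction. Hence it is zero. ∎

The next lemma uses the standard random construction of perfect hash families; see [FK].

**Lemma 2.** *Any $b\ge1$ subsets of a finite set $V$, each with at most $n$ elements, are all separated by one family of size at most $1.6\,(4.32)^n(1+\ln b)$.*

*Proof.* Colour the elements of $V$ independently and uniformly with $q=\lceil4n/3\rceil$ colours. A given set of at most $n$ elements receives distinct colours with probability at least
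$$\prod_{i=0}^{n-1}\Big(1-\frac iq\Big)\ge\exp\int_0^n\ln\Big(1-\frac{3x}{4n}\Big)dx=\Big(\frac{4^{1/3}}e\Big)^n=:\theta .$$
Take $t=\lfloor(\ln b)/\theta\rfloor+1$ independent colourings. Since $b(1-\theta)^t<1$, we can choose them so that each given set receives distinct colours in at least one of them.

For each colouring, include all unions of its colour classes. The resulting family separates all $b$ sets. Its size is at most
$$t\,2^q\le\frac{1+\ln b}{\theta}\,2^{(4n+2)/3}=2^{2/3}(1+\ln b)(2^{2/3}e)^n.$$
Finally, $2^{2/3}<1.6$ and $2^{2/3}e<4.32$. ∎

**Proof of Theorem A.** The primitive generators of a regular cone are linearly independent modulo 2. In particular, their residues are distinct. This colouring is familiar from toric topology [DJ].

For (1), let $P_i$ consist of the rays with the same residue as the $i$th ray of $\sigma$. The unions of the $P_i$ define the bundles $L_{\bar\tau}$ for the faces $\tau$ of $\sigma$. Apply Proposition 1.

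For (2), apply Lemma 2 to the unordered bases of $V=\mathbb F_2^n$. There are at most $2^{n^2}$ of them, and just one if $n=1$. Since $1.6(1+n^2\ln2)\le2n^2$ for $n\ge2$, the resulting family $\mathcal F_n$ has the stated size. It separates every linearly independent set. Its inverse images under $\rho\mapsto v_\rho\bmod2$ therefore separate every cone of a regular fan. Apply Proposition 1.

For (3), apply Lemma 2 to the maximal cones, with $V=\Sigma(1)$, and then apply Proposition 1.

It remains to compare model structures. Let $\Sigma$ be regular. Hüttemann's category $\mathbf{Pre}(\Sigma)$ consists of diagrams $\sigma\mapsto C^\sigma$ of complexes of $\mathcal O(U_\sigma)$-modules. For $R\subseteq\mathbb Z^{\Sigma(1)}$, it has an *$R$-colocal model structure* [Hü, Corollary 3.2.5 and Proposition 3.4.1]. The fibrations are the objectwise surjections. The weak equivalences are the maps $\phi$ such that $\operatorname{holim}\phi(-k)$ is a quasi-isomorphism for all $k\in R$.

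Put $\Xi C=\operatorname{holim}_\sigma j_{\sigma*}\widetilde{C^\sigma}\in D(X)$. Adjunction gives, naturally in $C$,
$$R\mathrm{Hom}(\mathcal O(k),\Xi C)\simeq\operatorname{holim}C(-k).$$
If the $\mathcal O(k)$, $k\in R$, generate, it follows that $\phi$ is an $R$-colocal equivalence exactly when $\Xi\phi$ is an isomorphism. So all generating sets $R$ give the same model structure. This applies both to $R_\Sigma$ and to our sets, which proves the last assertion. ∎

## 3. An obstruction to generation

If $\iota:Y\to X$ is affine or a quasi-compact open immersion, then $R\iota_*$ detects zero objects. By adjunction, $\iota^*$ takes generating sets to generating sets. In particular, we may pass to the quotient of $A$ by a maximal ideal. From now on we work over a field $\kappa$.

The following lemma uses the standard rearrangement argument for simple-minded collections; see [AN]. Ito and Olander [IO] observed the special case of line bundles with no maps between them.

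**Lemma 3.** *Let $Y$ be a smooth variety of positive dimension and let $y\in Y(\kappa)$. Let $\mathcal B$ be a family of perfect complexes such that:*

1. *$\operatorname{Hom}(B,B'[i])=0$ for all members $B,B'$ and all $i<0$;*
2. *$\operatorname{Hom}(B,B')=0$ for distinct members, and $\operatorname{End}(B)=\kappa$;*
3. *near $y$, each member is either zero or a line bundle in degree $0$.*

*Then the skyscraper sheaf $\kappa(y)$ is not in the thick subcategory generated by $\mathcal B$.*

*Proof.* Write $\mathcal X*\mathcal Z$ for the class of objects $W$ fitting into a triangle $W'\to W\to W''\to$ with $W'\in\mathcal X$ and $W''\in\mathcal Z$. This operation is associative. If the lemma fails, $\kappa(y)$ is a direct summand of some
$$W\in B_1[i_1]*\dots*B_m[i_m],\qquad B_t\in\mathcal B.$$
If $i_t<i_{t+1}$, the connecting map $B_{t+1}[i_{t+1}]\to B_t[i_t+1]$ is zero or an isomorphism, by (1) and (2). In the first case we interchange the two factors. In the second we delete both. After finitely many steps, $i_1\ge\dots\ge i_m$.

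Hence there is a triangle $W'\to W\to W''\to$ in which $W'$ is an iterated extension of objects $B[i]$ with $i\ge1$, and $W''$ is one of objects $B[i]$ with $i\le0$. By (3),
$$\operatorname{Hom}(B[i],\kappa(y))=0\ \ (i\ne0),\qquad \operatorname{Hom}(\kappa(y),B[i])=0\ \ (i\ne\dim Y).$$
So every map $\kappa(y)\to W$ factors through $W'$, and every map $W'\to\kappa(y)$ is zero. Therefore $\kappa(y)$ is not a summand of $W$. ∎

## 4. Proof of Theorem B

We project part of a product of non-projective fans to a smaller lattice. For any small set of line bundles, we then find an orbit closure on which Lemma 3 applies. Products of non-projective varieties also give the obstructions in [IZZ].

### 4.1. The fan

We begin with an integral form of the Gilbert–Varshamov argument.

**Lemma 4.** *For $n\ge10$, there are $x_1,\dots,x_{3n}\in\mathbb Z^n$ such that any $n$ of them are linearly independent, and any set of at most $n/10$ of them is part of a basis of $\mathbb Z^n$.*

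*Proof.* Choose the vectors successively, maintaining both properties for all subsets up to the stated sizes. The next vector $x$ must avoid the spans of at most $n-1$ earlier vectors. Also, for each set $I$ of at most $n/10-1$ earlier vectors, its image $\phi_I(x)$ in $\mathbb Z^n/\mathbb ZI\cong\mathbb Z^d$ must be primitive. Here $d\ge0.9n$.

Choose $x$ uniformly from $\{1,\dots,H\}^n$. The first requirement fails with probability tending to zero as $H\to\infty$. If it holds and $\phi_I(x)$ is not primitive, then $\phi_I(x)$ is divisible by a prime $\ell\le CH$, where $C$ is independent of $H$.

The congruence $\phi_I(x)\equiv0\pmod\ell$ determines $d$ coordinates of $x$ modulo $\ell$ from the others. Its probability is therefore at most $(1/\ell+1/H)^d\le((1+C)/\ell)^d$. By dominated convergence, the upper limit of the failure probability for $I$ is at most
$$\sum_{\ell\ge2}\ell^{-d}\le2^{1-d}\le 2^{1-0.9n}.$$
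There are at most $\sum_{i\le n/10}\binom{3n}i\le(30e)^{n/10}<2^{0.7n}$ sets $I$. Since $2^{1-0.2n}<1$, a suitable $x$ exists. ∎

There is a complete regular fan $\Sigma_0$ in $\mathbb Z^3$ whose variety has no nontrivial nef line bundle (Payne [Pa], Fujino–Payne [FP]). Call its two-dimensional cones *walls*, and let $w$ be their number. Call $h\in\mathbb Z^{\Sigma_0(1)}$ *linear* if it is the vector of values of an integral linear form. We use two facts.

* **(F1)** If $h$ is not linear, then $\mathcal O(h)$ has negative degree on the curve of some wall $\tau$. If $h'$ differs from $h$ by a linear vector and vanishes on $\tau$, then $h'$ is negative on one of the two rays in the link of $\tau$. Indeed, the degree is the sum of these two values.
* **(F2)** If $\tau$ is a wall or the zero cone, a nonzero linear form vanishing on $\tau$ is negative on some ray in the link of $\tau$. This follows from completeness.

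Let $n$ be large, and put
$$s=\lfloor n/60\rfloor,\qquad p=\frac1{240w},\qquad r=\frac{pn}{64}.$$
Let $\pi:(\mathbb Z^3)^n\to\mathbb Z^n$ send the standard basis to the vectors of Lemma 4. Define
$$\Delta=\{\pi(\tau_1\times\dots\times\tau_n):\ \tau_i\in\Sigma_0,\ \text{at most $s$ of the $\tau_i$ are nonzero}\}.$$
Any two of these cones involve at most $6s\le n/10$ coordinates, and $\pi$ is a split injection on those coordinates. Hence $\Delta$ is a regular fan, and $\Delta(1)$ is the disjoint union of $n$ copies of $\Sigma_0(1)$. We call these copies *blocks*.

Identify $u\in M$ with its vector of values in $\mathbb Z^{\Delta(1)}$. This vector is linear in each block. A nonzero $u$ vanishes on at most $n-1$ of the $x_i$, so
$$\text{every nonzero }u\in M\text{ is nonzero in more than }2n/3\text{ blocks.}\tag{1}$$

Every regular fan is a subfan of a complete regular fan: take an equivariant completion [Su] and resolve it without changing regular cones [CLS, Theorem 11.1.9]. Let $\Sigma$ be such a fan containing $\Delta$. Since $g(X_\Sigma)\ge g(X_\Delta)$, Theorem B follows from
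$$g(X_\Delta)\ge\tfrac12e^{pr/2}=\tfrac12e^{p^2n/128}.\tag{2}$$
To prove (2), fix a set $S$ of fewer than $\frac12e^{pr/2}$ line bundles on $X_\Delta$. Write each $L\in S$ as $\mathcal O(h_L)$.

### 4.2. Choosing an orbit closure

**Lemma 5.** *There is a cone $\sigma=\pi(\prod\sigma_i)\in\Delta$, with at most $n/120$ of the $\sigma_i$ walls and the rest zero, that has the following property. If $L,L'\in S$ and $a\in h_{L'}-h_L+M$ vanishes on the rays of $\sigma$, then either*

* *$a$ is supported in at most $r$ blocks, or*
* *more than $8r$ blocks contain a ray of the link of $\sigma$ on which $a$ is negative.*

*Proof.* Choose the $\sigma_i$ independently, taking each wall with probability $p$ and the zero cone otherwise. The expected number of walls is $n/240$. So with probability at least $1/2$, there are at most $n/120$.

Fix $L,L'$ and put $h=h_{L'}-h_L$. Let $I$ be the set of blocks in which $h$ is not linear. In each block of $I$, designate a wall as in (F1). We impose two conditions.

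(i) *If $|I|\ge n/4$, then more than $8r$ designated walls are chosen.*

When $|I|\ge n/4$, the number chosen is binomial with mean at least $pn/4=16r$. By Chernoff's inequality, (i) fails with probability at most $e^{-2r}\le e^{-pr}$.

(ii) *If some $h^*\in h+M$ is nonzero in more than $r$ but at most $n/3$ blocks, then $h^*$ is nonzero on some ray of $\sigma$.*

By (1), there is at most one such $h^*$. Every ray of $\Sigma_0$ lies in a wall. So (ii) fails with probability at most $(1-p)^r\le e^{-pr}$.

Since $2|S|^2e^{-pr}<1/2$, some choice with at most $n/120$ walls satisfies (i) and (ii) for all pairs. As $n/120<s$, the rays in the link of $\sigma$ are exactly the rays in the links of the $\sigma_i$.

Suppose now that $a\in h+M$ vanishes on $\sigma$ and is negative on link rays in at most $8r$ blocks. By (i) and (F1), $|I|<n/4$. By (F2), every block outside $I$ in which $a$ is nonzero contains a link ray on which $a$ is negative. So $a$ is supported in at most $n/4+8r\le n/3$ blocks. By (ii), it is supported in at most $r$ blocks. ∎

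Let $Y=V(\sigma)\subseteq X_\Delta$. This is a smooth toric variety of positive dimension, with character lattice $M_Y=M\cap\sigma^\perp$. Its cones form the simplicial complex $\Lambda=\operatorname{link}(\sigma)$.

Since $\sigma$ is regular, we may change each $h_L$ by an element of $M$ so that it vanishes on $\sigma$. Then $L|_Y=\mathcal O_Y(h_L)$, where we keep only the coordinates at vertices of $\Lambda$.

Call $L,L'\in S$ *close* if $h_{L'}-h_L+u$ is supported in at most $r$ blocks for some $u\in M_Y$. Let $S_0\subseteq S$ be a maximal subset with no two distinct members close. Maximality gives the first of the following properties. Lemma 5 and (1) give the second.

* **(P1)** For every $L\in S$, we have $L|_Y\cong L_0|_Y\otimes\mathcal O_Y(a)$ for some $L_0\in S_0$ and some $a$ supported in at most $r$ blocks.
* **(P2)** Let $L,L'\in S_0$ and $u\in M_Y$. Unless $L=L'$ and $u=0$, the vector $h_{L'}-h_L+u$ is negative at vertices of $\Lambda$ in more than $8r$ blocks.

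We also need a vanishing statement. The subscript $u$ denotes the weight-$u$ part.

* **(P3)** If $a+u$ is negative at vertices of $\Lambda$ in more than $6r$ blocks, then $H^i(Y,\mathcal O_Y(a))_u=0$ for $i\le6r$.

To prove (P3), let $Z$ be the set of vertices at which $a+u$ is negative. The toric cohomology formula [CLS, Theorem 9.1.3] says that
$$H^i(Y,\mathcal O_Y(a))_u\cong\widetilde H^{i-1}(\Lambda[Z];\kappa),$$
where $\Lambda[Z]$ is the induced subcomplex. The right side depends only on simplices with at most $i+1$ vertices.

Let $J$ be the join of the links of the $\sigma_i$ in $\Sigma_0$. The subcomplex $\Lambda\subseteq J$ contains every simplex of $J$ with at most $s-n/120$ vertices. For large $n$, this number is at least $6r+1$. So for $i\le 6r$ we may replace $\Lambda[Z]$ by $J[Z]$. The latter is a join of $t>6r$ nonempty complexes, so its reduced cohomology vanishes in degrees below $t-1$. This proves (P3).

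### 4.3. Applying the obstruction

For a vertex $\rho$ of $\Lambda$ and $j\in\mathbb Z$, define
$$Q_{\rho,j}=[\mathcal O_Y((j-1)D_\rho)\to\mathcal O_Y(jD_\rho)].$$
Place this complex in degrees $-1,0$ if $j\ge1$, and in degrees $0,1$ if $j\le0$. For a set $\tau$ of vertices and $\mathbf j\in\mathbb Z^\tau$, put
$$Q_{\tau,\mathbf j}=\bigotimes_{\rho\in\tau}Q_{\rho,j_\rho}.$$
If $\tau\in\Lambda$, this is a shift of a line bundle on the orbit closure $V(\tau)\subseteq Y$. Otherwise it is zero.

Let $\mathcal B$ be the family of all
$$L|_Y\otimes Q_{\tau,\mathbf j},$$
where $L\in S_0$, the possibly empty simplex $\tau\in\Lambda$ meets at most $r$ blocks, and $\mathbf j\in\mathbb Z^\tau$.

Each $\mathcal O_Y(a_\rho D_\rho)$ lies in the triangulated subcategory generated by $\mathcal O_Y$ and the $Q_{\rho,j}$. Tensoring these constructions and using (P1), we see that the triangulated subcategory generated by $\mathcal B$ contains $S|_Y$.

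We now verify the hypotheses of Lemma 3. Hypothesis (3) holds at the identity $y$ of the torus of $Y$. For the other two, take members $L|_Y\otimes Q$ and $L'|_Y\otimes Q'$, with $Q=Q_{\tau,\mathbf j}$ and $Q'=Q_{\tau',\mathbf j'}$. The morphisms between them are computed by the $M_Y$-graded complex
$$R\Gamma\big(Y,\mathcal O_Y(h_{L'}-h_L)\otimes Q^\vee\otimes Q'\big).\tag{3}$$
We examine its weight-$u$ part.

*Case 1: $L\ne L'$ or $u\ne0$.* A simplex has at most three vertices in each block, so $|\tau|+|\tau'|\le6r$. Thus $Q^\vee\otimes Q'$ has terms only in degrees $\ge-6r$. Its terms are sums of bundles $\mathcal O_Y(b)$ with $b$ supported in at most $2r$ blocks.

By (P2), each $h_{L'}-h_L+b+u$ is negative in more than $6r$ blocks. By (P3) and the hypercohomology spectral sequence, the weight-$u$ part of (3) has cohomology only in positive degrees.

*Case 2: $L=L'$ and $u=0$.* Fix a chart $U_\nu$ of $Y$. The space $\Gamma(U_\nu,\mathcal O_Y(b))_0$ is $\kappa$ if $b_\rho\ge0$ for all $\rho\in\nu$, and is zero otherwise. Therefore
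$$\Gamma(U_\nu,Q^\vee\otimes Q')_0=\bigotimes_\rho\Gamma(U_\nu,Q_\rho^\vee\otimes Q'_\rho)_0,\tag{4}$$
where $Q_\rho$ is the $\rho$-factor of $Q$, taken to be $\mathcal O_Y$ if $\rho\notin\tau$, and likewise for $Q'$.

If $\rho\notin\nu$, the corresponding factor of (4) is $\kappa$ in degree 0 when $Q_\rho=Q'_\rho=\mathcal O_Y$. Otherwise it is acyclic.

If $\rho\in\nu$, the factor computes weight-zero Ext groups of graded $\kappa[t]$-modules. The modules are $\kappa[t]$ and $t^{-j}\kappa[t]/t^{1-j}\kappa[t]$, the latter placed in degree 0 for $j\ge1$ and in degree 1 for $j\le0$. The cohomology is one-dimensional in the following cases and zero in all others.

| $(Q_\rho,Q'_\rho)$ | degree |
|---|---|
| $(\mathcal O_Y,\mathcal O_Y)$ or $(Q_{\rho,j},Q_{\rho,j})$ | 0 |
| $(\mathcal O_Y,Q_{\rho,0})$ or $(Q_{\rho,1},\mathcal O_Y)$ | 1 |
| $(Q_{\rho,j},Q_{\rho,j-1})$ with $j\ne1$ | 1 |
| $(Q_{\rho,1},Q_{\rho,0})$ | 2 |

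So (4) has cohomology only in degrees $\ge0$, and only in degrees $\ge1$ if $(\tau,\mathbf j)\ne(\tau',\mathbf j')$. Intersections of charts are charts, so the Čech spectral sequence gives the same bounds for the weight-zero part of (3). If $(\tau,\mathbf j)=(\tau',\mathbf j')$, its degree-zero cohomology is $\Gamma(V(\tau),\mathcal O)_0=\kappa$.

The two cases give hypotheses (1) and (2) of Lemma 3. Hence $\kappa(y)$ is not in the thick subcategory generated by $S|_Y$. So $S|_Y$ does not generate, and neither does $S$. This proves the inequality (2), and with it Theorem B. ∎

## 5. Proof of Theorem C

We use the classical twisted triangulation of a triangle, which underlies the standard non-projective toric threefold [Fu, §3.4].

Let $a_1,a_2,a_3$ be the standard basis of $\mathbb Z^3$, and put $b_j=a_j+(a_1+a_2+a_3)$, with indices modulo 3. Subdivide the positive orthant into the seven cones
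$$\langle a_j,a_{j+1},b_j\rangle,\qquad\langle a_{j+1},b_j,b_{j+1}\rangle,\qquad\langle b_1,b_2,b_3\rangle .$$
No proper face of the orthant is subdivided. Let $W$ be the resulting toric threefold. Let $C_j\cong\mathbb P^1$ be the curve of the wall $\langle a_{j+1},b_j\rangle$.

The two cones adjacent to this wall are regular, and $a_j+b_{j+1}=a_{j+1}+b_j$. Hence a line bundle $\mathcal O(h)$ has degree
$$h(a_j)+h(b_{j+1})-h(a_{j+1})-h(b_j)$$
on $C_j$. Summing over $j$ shows that, for every line bundle $L$ on $W$,
$$\deg_{C_1}L+\deg_{C_2}L+\deg_{C_3}L=0.\tag{5}$$

Fix $n\ge18$ and $k>n/3$. Take the face fan of a rational cyclic $n$-polytope with $3k$ vertices and the origin in its interior. This fan is complete and simplicial, and any nine of its rays span a cone.

Group the rays into $k$ triples. Subdivide the cone on each triple as above, using its primitive generators as $a_1,a_2,a_3$. Every cone of the face fan is a product of faces of these $k$ cones; give it the product subdivision. These subdivisions agree on common faces. They define a complete simplicial fan $\Sigma$ whose number of maximal cones satisfies
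$$3k/n\le f\le7^{n/3}(3k)^n\le(6k)^n.$$
The $i$th triple gives a toric morphism $\iota_i:W\to X_\Sigma$.

Suppose that $S$ is a generating set of $g$ line bundles. Put $d_{ij}(L)=\deg_{C_j}\iota_i^*L$. Each function $d_{ij}$ induces a weak ordering of $S$, and there are at most $g^g$ weak orderings. Suppose $k>2g^{3g}$. Then three indices, say $i=1,2,3$, induce the same triple of weak orderings.

The nine rays of these triples span a cone of the face fan, so there is a toric morphism $W^3\to X_\Sigma$. Its lattice map is injective and sends each cone onto a cone of $\Sigma$. It therefore has finite fibres. Its restriction to the complete variety
$$Y=C_1\times C_2\times C_3\cong(\mathbb P^1)^3$$
is thus finite. By §3, the pullbacks of $S$ generate $D(Y)$.

The support function of $L\in S$ is linear on each product cone. So $L$ pulls back to $\iota_1^*L\boxtimes\iota_2^*L\boxtimes\iota_3^*L$ on $W^3$, and to
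$$\mathcal O\big(d_{11}(L),d_{22}(L),d_{33}(L)\big)$$
on $Y$.

For $L,L'\in S$, the difference $d_{jj}(L')-d_{jj}(L)$ has the same sign as $d_{1j}(L')-d_{1j}(L)$. By (5), either these three differences all vanish or one is negative. So there are no nonzero maps between non-isomorphic pullbacks. Lemma 3, applied to their isomorphism classes, shows that they do not generate. This is a contradiction.

Therefore $k\le2g^{3g}$, and
$$\ln f\le n(\ln12+3g\ln g).$$
Letting $k\to\infty$ proves Theorem C. ∎

## References

* [AN] S. Al-Nofayan, *Simple objects in the heart of a t-structure*, J. Pure Appl. Algebra 213 (2009).
* [BV] A. Bondal, M. Van den Bergh, *Generators and representability of functors in commutative and noncommutative geometry*, Mosc. Math. J. 3 (2003).
* [CLS] D. Cox, J. Little, H. Schenck, *Toric Varieties*, AMS, 2011.
* [DJ] M. Davis, T. Januszkiewicz, *Convex polytopes, Coxeter orbifolds and torus actions*, Duke Math. J. 62 (1991).
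* [FH] D. Favero, J. Huang, *Rouquier dimension is Krull dimension for normal toric varieties*, Eur. J. Math. 9 (2023).
* [FK] M. Fredman, J. Komlós, *On the size of separating systems and families of perfect hash functions*, SIAM J. Algebraic Discrete Methods 5 (1984).
* [FP] O. Fujino, S. Payne, *Smooth complete toric threefolds with no nontrivial nef line bundles*, Proc. Japan Acad. Ser. A 81 (2005).
* [Fu] W. Fulton, *Introduction to Toric Varieties*, Princeton University Press, 1993.
* [HHL] A. Hanlon, J. Hicks, O. Lazarev, *Resolutions of toric subvarieties by line bundles and applications*, arXiv:2303.03763.
* [Hü] T. Hüttemann, *On the derived category of a regular toric scheme*, arXiv:0805.4089.
* [IO] D. Ito, N. Olander, *A derived category analogue of the Nakai–Moishezon criterion*, arXiv:2507.17681.
* [IZZ] D. Ito, M. R. Zeng, X. Zeng, *Tensor-generating line bundles on toric varieties*, arXiv:2610.22279.
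* [Ne] A. Neeman, *The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel*, Ann. Sci. École Norm. Sup. 25 (1992).
* [Or] D. Orlov, *Remarks on generators and dimensions of triangulated categories*, arXiv:0804.1163.
* [Pa] S. Payne, *A smooth, complete threefold with no nontrivial nef line bundles*, arXiv:math/0501204.
* [Su] H. Sumihiro, *Equivariant completion*, J. Math. Kyoto Univ. 14 (1974).
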